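\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{ass}{Assumption}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{The price of a normal $t$-ratio in predictive regressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how precisely the slope of a predictive regression with an unknown intercept can be estimated if the $t$-ratio must stay within Kolmogorov distance $\eps$ of the standard normal law. Let the predictor be an endogenous autoregression with root $1-c/T$, and require this accuracy uniformly in the root and the initial condition. No such estimator converges at rate $T$ near a unit root. The least squares rate is attainable if $c/\log(1/\eps)$ has a limit above $4$, and unattainable if the limit is below $4$. Below the threshold, the smallest possible standard error is $e^{-c/4}/(\eps T)$, up to a factor $\eps^{o(1)}$. A new instrumental variable estimator attains these bounds without knowing $c$, and it is valid for a nonparametric class of predictors. If validity is demanded for arbitrary predictors, the threshold moves from $4\log(1/\eps)$ to $1/\eps$, up to logarithms.
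\end{abstract}

\section{Introduction}

When a predictor is persistent and its shocks are correlated with the regression errors, the least squares $t$-ratio is far from normal (Stambaugh, 1999). Many estimators have been designed to restore the normal approximation, and each gives something up. Lag augmentation (Toda and Yamamoto, 1995) converges at rate $\sqrt T$ where least squares converges at rate $T$. The IVX estimator (Phillips and Magdalinos, 2009; Kostakis et al., 2015) comes closer to rate $T$, but its one-sided tests have stubborn size distortions (Demetrescu et al., 2023). The Cauchy estimator (So and Shin, 1999; Choi et al., 2016; Ibragimov et al., 2023) keeps rate $T$ and needs no model for the predictor, but its theory takes the intercept as known. Ibragimov et al.\ (2025) eliminate the intercept by differencing, at a cost in power. It is natural to ask whether a better estimator avoids all these losses and, if not, what the best compromise is.

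This paper answers both questions. Let $\eps$ be the tolerated distance from normality and let $1-c/T$ be the root of the predictor. For bounded $c$, we prove that the product of $\eps$ and the standard error is at least $1/T$, up to logarithms of $\eps$, for every estimator. Some loss of rate is therefore unavoidable, even in the Gaussian model with known variances. The loss decays like $e^{-c/4}$ and disappears at $c=4\log(1/\eps)$. We construct an estimator that attains this bound and is as efficient as least squares when $c/\log(1/\eps)\to\infty$. We also solve the problem when nothing is assumed about the dynamics of the predictor. At the usual Berry--Esseen accuracy $\eps=T^{-1/2}$, the two thresholds are $c=2\log T$ and, up to logarithms, $c=\sqrt T$.

Earlier optimality results address different problems. Jansson and Moreira (2006) obtain similar tests with power at rate $T$ when the initial condition is negligible. The tests of Campbell and Yogo (2006) and Elliott et al.\ (2015) may be conservative. Breitung and Demetrescu (2015) reach rate $T$ with two-sided instrumental variable tests. Khamaru et al.\ (2021) prove logarithmic lower bounds on estimation error under specially constructed adaptive designs. Closest to our question, Hosseinkouchack and Demetrescu (2021) and Liao et al.\ (2024) derive and correct higher-order terms of the IVX statistic. We show that no correction which keeps the ratio form and the rate of IVX can reduce its uniform error by more than a logarithmic factor. We are not aware of an earlier bound of this kind for all estimators.

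Several ingredients are borrowed. The use of second-order scores goes back to Chesher (1984), and flat local power caused by unknown trends is familiar from Moon et al.\ (2007). Our estimator combines the Cauchy instrument with the betting rule of Kelly (1956); see Shafer (2021) for betting in statistics. Fixing the total conditional variance is the idea of Lai and Siegmund (1983). The lower bound for arbitrary predictors is in the spirit of Bahadur and Savage (1956).

Section 2 describes the models and the difficulty caused by the intercept. Section 3 gives the lower bounds, and Section 4 the estimator that attains them. Section 5 treats arbitrary predictors, and Section 6 concludes. Appendix A contains auxiliary lemmas and Appendix B the proofs of the main results.

\section{Predictive Regressions}

\subsection{Research Problems and Models}

We observe $x_0$ and $(y_t,x_t)_{t=1}^T$, adapted to a filtration $(\cF_t)$, with
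\begin{equation}\label{model}
y_t=\alpha+\beta x_{t-1}+u_t,\qquad (\alpha,\beta)\in\mathbb R^2\text{ unknown}.
\end{equation}

\begin{ass}\label{aA}
Given $\cF_{t-1}$, the error $u_t$ is $\mathbb N(0,1)$ and the law of $x_t$ has no atoms.
\end{ass}

Let $\cA$ be the class of all such laws. It permits heavy-tailed or explosive predictors, long memory, breaks, and any feedback from $y$ to $x$. The absence of atoms excludes constant predictors, for which $\beta$ is not identified. The textbook model is the following subclass $\cG$, in which $\rho\in(-1,1)$ and $M\ge2$ are fixed and known.

\begin{ass}\label{aG}
(a) $x_0=0$ and $x_t-\mu=\phi(x_{t-1}-\mu)+v_t$, where $\phi=1-c/T$, $0\le c\le T$ and $\mu^2\le MT/(1+c)$. (b) The pairs $(u_t,v_t)$ are i.i.d.\ normal with zero means, unit variances and correlation $\rho$.
\end{ass}

The unknown parameter is $\theta=(\alpha,\beta,\mu,c)$, with law $P_\theta$. Setting $x_0=0$ is a normalization. The bound on $\mu$ says that the initial deviation from the mean is no larger in order than a typical later one; see M\"uller and Elliott (2003) on the role of such initial conditions. The least squares standard error $s_{\rm ols}=(\sum_t(x_{t-1}-\bar x)^2)^{-1/2}$ is of order
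\[
\delta=\sqrt{1+c}\,/\,T .
\]

Consider any statistics $\tilde\beta\in\mathbb R$ and $\tilde s\in(0,\infty)$, possibly randomized, and put $\tau(b)=(\tilde\beta-b)/\tilde s$. We call the pair \emph{$\eps$-normal over a class $\mathcal P$} if
\[
\sup_{P\in\mathcal P}\ \sup_{z\in\mathbb R}\big|P(\tau(\beta)\le z)-\Phi(z)\big|\le\eps .
\]
We ask how small $\tilde s$ can be under this requirement.

\begin{ass}\label{aE}
$\eps=\eps_T\to0$ and $\eps\ge T^{-1/2}$. We write $\ell=\log(1/\eps)$.
\end{ass}

Assumption \ref{aE} is maintained throughout, and $T$ is taken large. Constants $C$ depend only on $\rho$ and $M$. Stochastic orders refer to an arbitrary sequence $\theta=\theta_T$ in $\cG$, so $c$ may vary with $T$.

\subsection{The Cauchy Estimator and the Intercept}

If $\alpha=0$ is known, the Cauchy estimator uses the instrument $z_t=T^{-1/2}\operatorname{sign}(x_{t-1})$. Its $t$-ratio is normal for two reasons: $\sum z_t^2$ is nonrandom, and the denominator $\sum z_tx_{t-1}$ is positive.

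To allow for an intercept, let $n=\lceil T\ell^{-1/4}\rceil$. Let $\bar y_n$ be the mean of $y_1,\dots,y_n$, and let $\hat\mu$ and $\hat\omega^2$ be the mean and variance (with divisor $n$) of $x_0,\dots,x_{n-1}$. For $\cF_{t-1}$-measurable instruments $z_t$, $n<t\le T$, define
\begin{equation}\label{est}
D=\sum_{t>n}z_t(x_{t-1}-\hat\mu),\quad
\tilde\beta=\frac{\sum_{t>n}z_t(y_t-\bar y_n)+(1-\sum_{t>n}z_t^2)^{1/2}\eta}{D},\quad
\tilde s=\frac1{|D|}.
\end{equation}
Here $\eta$ is an independent $\mathbb N(0,1)$ draw. If $D=0$, set $(\tilde\beta,\tilde s)=(0,1)$.

\begin{lem}\label{liv}
Let Assumption \ref{aA} hold. If $\sum_{t>n}z_t^2\le1$ and $|\sum_{t>n}z_t|\le2\eps\sqrt n$, then the Kolmogorov distance of $\tau(\beta)$ from $\mathbb N(0,1)$ is at most $2\eps/\pi+P(D\le0)$.
\end{lem}

The difficulty is to make $D$ large and positive while the instruments nearly sum to zero. If they sum exactly to zero, with partial sums $Z_t$, then $D=-\sum_tZ_t\Delta x_t$. This is the gain from a sequence of bets on the predictor, and it has mean zero when the predictor is a random walk. The tolerance $\eps$ buys a small initial stake. The stake can grow only as fast as the likelihood ratio against the random walk, whose logarithm is about $c/4$. The next section shows that this limitation applies to all estimators.

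\section{Limits to Normal Inference}

In this section $\rho\ne0$. The source of the limitation is that, at a unit root, the score for $\beta$ is almost a linear combination of first and second derivatives of the likelihood in the nuisance parameters; see \eqref{id}. A test that is insensitive to those parameters is then insensitive to $\beta$.

\begin{prop}\label{pslope}
Let $\psi\in[0,1]$ be a statistic with $|E_\theta\psi-p|\le\eps$ for all $\theta$ in $\cG$ with $\beta=b$, where $p\in[0,1]$. Then, at $c=0$ and $\beta=b$,
\[
|\partial E_\theta\psi/\partial\beta|\le CT\eps\ell^4 .
\]
\end{prop}

A flat power function does not by itself prevent power at rate $T$. For a $t$-ratio, however, the tests of all values $b$ are nested and their power functions are all flat at the null. This forces $\tilde s$ to be large.

\begin{thm}\label{tlow}
Let $(\tilde\beta,\tilde s)$ be $\eps$-normal over $\cG$. Then $\delta/\tilde s=O_p(1)$. If $c=O(\ell)$, then also
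\[
\log(T\tilde s)\ \ge\ \ell-\frac c4-4\log\ell-O_p(1+\sqrt c).
\]
In particular, $1/\tilde s=O_p(T\eps\ell^4)$ for bounded $c$, and $\tilde s/\delta\to_p\infty$ if $\limsup c/\ell<4$.
\end{thm}

The same argument applies to median-unbiased estimators and to one-sided confidence bounds, however they are constructed.

\begin{cor}\label{cmed}
Let $\beta^*$ be a real-valued statistic and $p\in(0,1)$.

(a) If $\sup_{\cG}|P_\theta(\beta^*>\beta)-p|\to0$, then $T|\beta^*-\beta|\to_p\infty$ whenever $c$ is bounded.

(b) If the covariance matrix of $(u_t,v_t)$ is also unknown, then there is no $T$ for which $P(\beta^*>\beta)=p$ at all parameter values.
\end{cor}

\begin{example}
For bounded $c$, IVX with filter root $1-T^{-a}$, $0<a<1$, has a standard error of order $T^{-(1+a)/2}$. By Theorem \ref{tlow}, every $t$-ratio with a standard error of this order has uniform error at least a constant times $T^{-(1-a)/2}/\log^4T$. Apart from the logarithm, this is the order of the terms found by Hosseinkouchack and Demetrescu (2021). If instead $\eps=T^{-1/2}$ is required, no estimator improves on the rate $\sqrt T$ of lag augmentation by more than a factor $\log^4T$.
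\end{example}

\begin{remark}
The bounds apply to every model that contains $\cG$, including models with stochastic volatility or non-Gaussian errors. They do not apply if $\alpha$ is known, if only negligible initial conditions are allowed, or if coverage may be conservative. Nor do they apply if only $|\tau(\beta)|$ must be calibrated, since the sign of $D$ in \eqref{est} is then irrelevant. This is why two-sided tests can reach rate $T$.
\end{remark}

\section{An Estimator That Attains the Bound}

Let $\osc(k)=\max_{|t-s|\le k}|x_t-x_s|$. Our estimator is valid on the following class $\cC\subset\cA$, which only limits abrupt movements of the predictor.

\begin{ass}\label{aC}
Assumption \ref{aA} holds and, with probability at least $1-\eps/3$,
\begin{equation}\label{safe}
\osc(T\ell^{-8})\le\sqrt T\,\ell^{-3}\quad\text{and}\quad\osc(T\ell^{-3/2})\le\sqrt T .
\end{equation}
\end{ass}

Put $k=\lfloor T\ell^{-8}\rfloor$, $d=\lfloor T\ell^{-24}\rfloor$ and $q=\lfloor T\ell^{-3/2}\rfloor$, and let $[a]_h$ denote the projection of $a$ on $[-h,h]$. We use \eqref{est} with an instrument built in three stages.

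\medskip\noindent\emph{Stage 1: the initial stake.} For $n<t\le2n$, set $z_t=\eps n^{-1/2}\operatorname{sign}(x_{t-1}-\hat\mu)$. These dates contribute to $D$ the amount
\[
D_0=\eps n^{-1/2}\sum_{n<t\le2n}|x_{t-1}-\hat\mu|>0 .
\]

\noindent\emph{Stage 2: betting on mean reversion.} Put $t_j=2n+jk$, $V_0=D_0/2$ and
\[
f_j=-[x_{t_j}-\hat\mu]_{\sqrt T}\,/\,(2\hat\omega^2).
\]
For $j=0,1,\dots$, continue as long as $\hat\omega^2\ge T\ell^{-3}$, $0<V_j<T\ell^{-24}$ and $t_{j+1}\le T-q$. In the block $(t_j,t_{j+1}]$, set $z_t=-V_jf_j/d$ on the first $d$ dates, $z_t=V_jf_j/d$ on the last $d$ dates, and $z_t=0$ in between. The block contributes $V_jf_jR_j$ to $D$, where $R_j$ is the mean of $x_{t-1}$ over the last $d$ dates minus its mean over the first $d$. Set $V_{j+1}=V_j(1+f_jR_j)$. At the first $j$ that fails a condition, put $T_1=t_j$ and $V=V_j$.

\medskip\noindent\emph{Stage 3: a balanced least squares instrument.} Put $h=\ell^{1/8}\hat\omega^2$, $Y_{2n}=0$ and, for $t>2n$,
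\begin{equation}\label{refl}
g_t=(x_{t-1}-\hat\mu)/\hat\omega,\qquad Y_t=[Y_{t-1}+g_t]_h,\qquad\zeta_t=Y_t-Y_{t-1}.
\end{equation}
Thus $\zeta_t$ lies between $0$ and $g_t$, and its partial sums are bounded by $h$. Starting from $B_{T_1}=\max(V,0)$, set for $t>T_1$
\[
a_t=\min\Big\{\frac1{\sqrt{T-T_1}},\frac{B_{t-1}}{8h\sqrt T}\Big\},\qquad z_t=a_t\zeta_t,\qquad B_t=B_{t-1}+z_t(x_{t-1}-\hat\mu),
\]
and let $Z_t=\sum_{T_1<i\le t}z_i$. Stop at the first date $t=T_2\ge T_1$ at which $t=T-q$, or $|x_t-\hat\mu|>\sqrt T$, or one more step would give $\sum_{n<i\le t+1}z_i^2+Z_{t+1}^2/q>1$. Then set $z_t=-Z_{T_2}/q$ on the next $q$ dates, and $z_t=0$ afterwards.

\medskip The construction uses none of $c$, $\mu$ and $\rho$.

\begin{thm}\label{tup}
(a) For large $T$, $\cG\subset\cC$ and the estimator is $\eps$-normal over $\cC$.

(b) Along any sequence in $\cG$, $\tilde s=O_p(\ell^{1/4}\delta/\eps)$. If $c/\ell\to\kappa\in[0,\infty)$, then
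\[
\log(T\tilde s)\le(\ell-c/4)_++o_p(\ell).
\]

(c) If $c/\ell\to\kappa\in(4,\infty]$, then $\tilde s/s_{\rm ols}\le(1-4/\kappa)^{-1/2}+o_p(1)$.
\end{thm}

Theorems \ref{tlow} and \ref{tup} together give the answer for every class between $\cG$ and $\cC$.

\begin{cor}
Let $\rho\ne0$, $\cG\subset\mathcal P\subset\cC$ and $c/\ell\to\kappa<\infty$. The smallest standard error among pairs that are $\eps$-normal over $\mathcal P$ is
\[
\tilde s=T^{-1}\eps^{-(1-\kappa/4)_++o_p(1)} .
\]
The least squares rate is attainable if $\kappa>4$ and unattainable if $\kappa<4$.
\end{cor}

\begin{remark}
One estimator attains the bound for all $\kappa$, so neither adaptation nor the passage from $\cG$ to $\cC$ changes the exponent or the threshold. Since $\eps$ may tend to zero arbitrarily slowly, every rate slower than $T$ is attainable at a unit root. The powers of $\ell$ in the construction were chosen to keep the proofs short and are not recommendations for practice.
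\end{remark}

\section{An Extension to Arbitrary Predictors}

A main attraction of the Cauchy approach is that it tolerates any predictor, including one with very large jumps. With an unknown intercept, this robustness has a further cost. The cost is paid even when the actual predictor is an exogenous Gaussian autoregression.

For the upper bound, keep Stage 1 and use \eqref{refl} with a constant scale,
\begin{equation}\label{z2}
z_t=\min\{T^{-1/2},\,\eps\sqrt n/h\}\,\zeta_t,\qquad t>2n .
\end{equation}
Set $z_t=0$ from the first date at which $\sum_{n<i\le t}z_i^2$ would exceed one.

\begin{thm}\label{tall}
Let $\rho\in(-1,1)$, possibly zero.

(a) Every pair that is $\eps$-normal over $\cA$ satisfies, along any sequence in $\cG$,
\[
\delta/\tilde s=O_p\big(\min\{1,\ \eps\ell^4(1+c)\}\big).
\]

(b) The estimator based on \eqref{z2} is $\eps$-normal over $\cA$. Along any sequence in $\cG$,
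\[
\tilde s/\delta=O_p\Big(\max\Big\{1,\ \frac{\ell^{5/4}}{\eps(1+c)}\Big\}\Big),
\]
and $\tilde s/s_{\rm ols}\le1+o_p(1)$ if $\eps c\,\ell^{-1/4}\to\infty$.
\end{thm}

Up to powers of $\ell$, the unavoidable inflation of the least squares standard error is therefore $\max\{1,1/(\eps(1+c))\}$. It decays like $1/c$ rather than $e^{-c/4}$. The reason is that a bet on mean reversion can be ruined by a single level shift, so the stake cannot be compounded.

\section{Conclusion}

With an unknown intercept, a uniformly normal $t$-ratio and the least squares rate are incompatible near a unit root. They become compatible once $T(1-\phi)$ exceeds $4\log(1/\eps)$. If validity under arbitrary level shifts is required, $T(1-\phi)$ must exceed roughly $1/\eps$. In both cases, explicit instrumental variable estimators attain the bounds.

Some questions remain open. We have not proved that the factor $(1-4/\kappa)^{-1/2}$ in Theorem \ref{tup}(c) is optimal, and we have not determined the exact powers of $\ell$. Our estimators are analyzed for conditionally Gaussian errors of known variance. Their extension to estimated volatility and their finite sample performance are not studied here.

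\appendix
\section{Useful Lemmas}

Under $P_\theta$, write $\xi_t=x_t-\mu$, $m_t=-(c/T)\xi_{t-1}$ and $\bar\rho=(1-\rho^2)^{1/2}$. Then $\Delta x_t=m_t+v_t$ and
\begin{equation}\label{cond}
y_t=(\alpha-\rho c\mu/T)+(\beta+\rho c/T)x_{t-1}+\rho\Delta x_t+\bar\rho e_t,
\end{equation}
where the $e_t=(u_t-\rho v_t)/\bar\rho$ are i.i.d.\ $\mathbb N(0,1)$ and independent of the path of $x$. Put
\[
S=\bar\rho^{-1}\sum_tx_{t-1}e_t,\qquad I=\bar\rho^{-2}\sum_tx_{t-1}^2 .
\]
Changing $\beta$ to $\beta+\lambda$ multiplies the likelihood by $\exp(\lambda S-\lambda^2I/2)$. For $c\ge1$, let $\omega^2=1/(1-\phi^2)\in[T/(2c),T/c]$.

\begin{lem}\label{lar}
The following hold in $\cG$.

(a) For $r\le12$, $\|\xi_t\|_r\le C\sqrt{T/(1+c)}$ and $\|x_t-x_s\|_r\le C|t-s|^{1/2}$. Hence $ES^2=EI\le C\delta^{-2}$. Also $P(\osc(j)>a)\le C(T/j)e^{-a^2/(Cj)}$ for $1\le j\le T$.

(b) If $c\ge1$, then $\max_t\xi_t^2$ and $\max_t|\omega^{-2}\sum_{i\le t}\xi_{i-1}^2-t|$ are $O_p(T/\sqrt c)$.

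(c) If $\liminf c/\ell>0$, then $\hat\mu-\mu=o_p(\omega)$, $\hat\omega/\omega\to_p1$ and $s_{\rm ols}\,\omega\sqrt T\to_p1$.

(d) $1/D_0=O_p(\ell^{1/4}\delta/\eps)$.
\end{lem}

\begin{proof}
(a) The variable $\xi_t$ is Gaussian with $E\xi_t^2\le\mu^2+\min(T,T/c)$. Abel summation gives
\begin{equation}\label{incr}
\max_{s\le t\le s+j}|x_t-x_s|\le(1-\phi^j)|\xi_s|+2\max_{s<t\le s+j}\Big|\sum_{s<i\le t}v_i\Big| .
\end{equation}
Since $(1-\phi^j)^2\le jc/T$, both terms are sub-Gaussian on the scale $\sqrt j$. A union bound over blocks of length $j$ gives the claim for $\osc(j)$.

(b) Apply \eqref{incr} on at most $c+1$ blocks of length $\lceil T/c\rceil$ to get $E\max_t\xi_t^4\le CT^2/c$. The second claim follows from Doob's inequality and
\[
\omega^{-2}\sum_{i\le t}\xi_{i-1}^2=\sum_{i\le t}v_i^2+2\phi\sum_{i\le t}\xi_{i-1}v_i+\xi_0^2-\xi_t^2 .
\]

(c) We have $(c/T)\sum_{i\le t}\xi_{i-1}=\sum_{i\le t}v_i+\xi_0-\xi_t$. So for $t=n$ and $t=T$, the mean of $\xi_0,\dots,\xi_{t-1}$ is $O_p(\omega\sqrt{T/(ct)})=o_p(\omega)$. Combine this with (b), noting that $T/\sqrt c=o(n)$.

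(d) For $3n/2<t\le2n$, the variable $x_{t-1}-\hat\mu$ is Gaussian given $\cF_n$, with variance at least $n/(C(1+c))$. Its absolute value is therefore below $r\sqrt{n/(1+c)}$ with probability at most $Cr$. By Markov's inequality, with probability at least $1-2Cr$ this happens on at most half of these dates. On that event $D_0\ge\eps rn/(5\sqrt{1+c})$.
\end{proof}

\begin{lem}\label{lmark}
Let $f$ be holomorphic on $\{|\lambda|<r\}$. Suppose $|f|\le K$ there and $|f|\le K\eps$ on $[0,r/2]$. Then $r|f'(0)|\le CK\eps\ell^2$ and $r^2|f''(0)|\le CK\eps\ell^4$.
\end{lem}

\begin{proof}
Let $F$ be the Taylor polynomial of degree $N=\lceil\log_2(1/\eps)\rceil$. Cauchy's estimates give $|f-F|\le K2^{-N}$ on $[0,r/2]$, so $|F|\le2K\eps$ there. A.~A.~Markov's inequality states that $\sup|F'|\le2N^2l^{-1}\sup|F|$ on an interval of length $l$. Apply it twice.
\end{proof}

\begin{lem}\label{lscore}
Let $N_1,N_2,\dots$ be finitely many i.i.d.\ $\mathbb N(0,1)$ variables, and let each $a_i$ be an affine function of $N_1,\dots,N_{i-1}$. Put $A=\sum a_iN_i$, $Q=\sum a_i^2$ and $L(\lambda)=\exp(\lambda A-\lambda^2Q/2)$, and suppose $EQ\le C_0$. If $\psi\in[0,1]$ and $|E[\psi L(\lambda)]-p|\le\eps$ for $\lambda\in[0,1]$, then
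\[
|E[\psi A]|+|E[\psi(A^2-Q)]|\le C'\eps\ell^4,
\]
where $C'$ depends only on $C_0$.
\end{lem}

\begin{proof}
A Gaussian variable $X$ with $EX^2=1$ has $Ee^{X^2/4}\le3$. Jensen's inequality then gives $Ee^{Q/(4C_0)}\le3$. For complex $\lambda$,
\[
|L(\lambda)|=L(2\operatorname{Re}\lambda)^{1/2}e^{|\lambda|^2Q/2},
\]
and $EL=1$ on the real line. By Cauchy--Schwarz, $E|L(\lambda)|\le2$ for $|\lambda|\le r=\min\{1,(4C_0)^{-1/2}\}$. So $f(\lambda)=E[\psi L(\lambda)]-p$ is holomorphic and bounded by $3$ on this disc, with $f'(0)=E[\psi A]$ and $f''(0)=E[\psi(A^2-Q)]$. Apply Lemma \ref{lmark}.
\end{proof}

Call $(\psi_b)_{b\in\mathbb R}$ a \emph{calibrated family} if the statistics $\psi_b\in[0,1]$ are nonincreasing in $b$ and, for some $p$, $|E_\theta\psi_\beta-p|\le\eps$ for all $\theta$ in $\cG$.

\begin{lem}\label{lmono}
Let $(\psi_b)$ be calibrated and fix $\theta$. Write $E_b$ for expectation under $(\alpha,b,\mu,c)$, and $S_b$ for the corresponding score. If $|E_b[\psi_bS_b]|\le\gamma/\delta$ for all $b\in[\beta,\beta+\delta]$, then
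\[
E_\theta\big[e^{-\delta|S|-\delta^2I/2}(\psi_\beta-\psi_{\beta+\delta})\big]\le\gamma+2\eps .
\]
\end{lem}

\begin{proof}
Let $F(b',b)=E_{b'}\psi_b$ and $b_i=\beta+i\delta/N$. The second derivative of $F$ in $b'$ is bounded by $2EI\le C\delta^{-2}$. Hence
\begin{align*}
\sum_{i=1}^NE_{b_i}[\psi_{b_{i-1}}-\psi_{b_i}]
&=\sum_{i=1}^N\big[F(b_i,b_{i-1})-F(b_{i-1},b_{i-1})\big]+F(b_0,b_0)-F(b_N,b_N)\\
&\le\gamma+C/N+2\eps .
\end{align*}
The integrands on the left are nonnegative, and each likelihood ratio relative to $P_\theta$ is at least $e^{-\delta|S|-\delta^2I/2}$. Insert this bound, sum, and let $N\to\infty$.
\end{proof}

\begin{lem}\label{lrefl}
If $\liminf c/\ell>0$, then uniformly in $t>2n$, both $\sum_{2n<i\le t}g_i^2$ and $\sum_{2n<i\le t}\zeta_ig_i$ equal $t-2n+o_p(T)$.
\end{lem}

\begin{proof}
Lemma \ref{lar} gives the first claim, and also $\sum|g_t|^3=O_p(T)$. Let $r_t=g_t-\zeta_t$. Since $|r_t|\le|g_t|$, we have $\sum|r_tg_t|\le(\sum|r_t|\sum|g_t|^3)^{1/2}$. It thus suffices to prove $\sum|r_t|=o_p(T)$.

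We use the usual potential argument for projected recursions (Zinkevich, 2003). If $r_t\ne0$, then $Y_t=h\operatorname{sign}(r_t)$. So $(Y_{t-1}+g_t)^2\ge Y_t^2+2h|r_t|$ for all $t$, and
\[
2h\sum|r_t|\le2\sum Y_{t-1}g_t+\sum g_t^2 .
\]
The last sum is $o_p(hT)$ because $h\to_p\infty$. Replacing $\hat\mu$ by $\mu$ changes $\sum Y_{t-1}g_t$ by $o_p(hT)$. Summation by parts and $(c/T)\xi_{t-1}=v_t-\Delta\xi_t$ give
\[
\sum Y_{t-1}\xi_{t-1}=\frac Tc\Big(\sum Y_{t-1}v_t+\sum\zeta_t\xi_t-Y_T\xi_T\Big)=\omega^2O_p\big(h\sqrt T+T\omega+h\omega\big).
\]
Divided by $\hat\omega hT$, this is $O_p(c^{-1/2}+\ell^{-1/8})=o_p(1)$.
\end{proof}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Lemma \ref{liv}]
Let $N=\sum_{t>n}z_tu_t+(1-\sum_{t>n}z_t^2)^{1/2}\eta$. For real $\lambda$, the process $\exp\{\sum_{n<t\le s}(i\lambda z_tu_t+\lambda^2z_t^2/2)\}$ is a bounded martingale in $s$. Integrating out $\eta$ first, we obtain $E[e^{i\lambda N}|\cF_n]=e^{-\lambda^2/2}$. So $N$ is standard normal and independent of $\cF_n$.

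On $\{D>0\}$, $\tau(\beta)=N-\bar u_n\sum_{t>n}z_t$, where $\bar u_n$ is the mean of $u_1,\dots,u_n$. The last term is at most $2\eps\sqrt n|\bar u_n|$ in absolute value. Conditioning on $\cF_n$, it changes the distribution function by at most $(2\pi)^{-1/2}\,2\eps\,E|\sqrt n\bar u_n|=2\eps/\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pslope}]
Let $R$ be the law with parameter $(a,b,0,0)$, and compute $e_t$ and $S$ at this parameter. For $j\in\{-1,0,1\}$ and $\lambda\in[0,1]$, consider the parameter
\[
\beta=b,\qquad c=\lambda,\qquad\mu=j\sqrt T,\qquad\alpha=a+\rho c\mu/T .
\]
It belongs to $\cG$. By \eqref{cond}, it shifts $\Delta x_t$ by $\lambda(j\sqrt T-x_{t-1})/T$ and $e_t$ by $\lambda\rho x_{t-1}/(\bar\rho T)$. Its likelihood ratio relative to $R$ is therefore $\exp(\lambda A_j-\lambda^2Q_j/2)$, where
\[
A_j=\frac{jx_T}{\sqrt T}-\frac{x_T^2-\sum(\Delta x_t)^2}{2T}+\frac{\rho S}T,\qquad
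Q_j=\frac1{T^2}\sum\Big[(j\sqrt T-x_{t-1})^2+\frac{\rho^2}{\bar\rho^2}x_{t-1}^2\Big].
\]
We used $2\sum x_{t-1}\Delta x_t=x_T^2-\sum(\Delta x_t)^2$. Put $H_j=A_j^2-Q_j$. Then $H_1+H_{-1}-2H_0=2(x_T^2/T-1)$, and so
\begin{equation}\label{id}
\frac{\rho S}T=A_0+\frac{H_1+H_{-1}-2H_0}4+\frac{T-\sum(\Delta x_t)^2}{2T}.
\end{equation}
Multiply by $\psi$ and take expectations under $R$. Since $E_RQ_j\le C$, Lemma \ref{lscore} bounds the first two terms by $C\eps\ell^4$. The third is at most $(2T)^{-1/2}\le\eps$. Finally, the required derivative is $E_R[\psi S]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tlow}]
The laws with slopes $\beta$ and $\beta+\delta$ are mutually contiguous, since their log-likelihood ratio is tight under both. So $\tau(\beta)$ and $\tau(\beta+\delta)$ are both tight under $P_\theta$. Their difference is $\delta/\tilde s$, which proves the first claim.

Now let $c=O(\ell)$ and $b=\beta+\rho c/T$. We show that every calibrated family satisfies, under $P_\theta$,
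\begin{equation}\label{key}
\psi_b-\psi_{b+1/T}\le\eps\ell^4\exp\{c/4+O_p(1+\sqrt c)\}.
\end{equation}
Let $R$ have parameter $(\alpha-\rho c\mu/T,b,0,0)$. By \eqref{cond}, the law of $y$ given $x$ is the same under $R$ and $P_\theta$, and $S$ is the same function of the data. Put
\[
X=e^{-|S|/T-I/(2T^2)}(\psi_b-\psi_{b+1/T}).
\]
Proposition \ref{pslope} and Lemma \ref{lmono}, applied at $R$, give $E_RX\le C\eps\ell^4$. Hence $X\,dR/dP_\theta=O_p(\eps\ell^4)$ under $P_\theta$. Under $P_\theta$ we also have $S/T=O_p(1)$ and $I/T^2=O_p(1)$. Lemma \ref{lar}(a,b) and $c^2/T\to0$ give
\[
\log\frac{dP_\theta}{dR}=\sum m_tv_t+\frac12\sum m_t^2=\frac c4+O_p(1+\sqrt c).
\]
This proves \eqref{key}.

Let $G$ be the standard Cauchy distribution function, and take $\psi_{b'}=G(\tau(b'))$ for $b'\in\mathbb R$. Integration by parts shows that this family is calibrated with $p=1/2$. By the first claim, $1/(T\tilde s)=O_p(1)$, so $|\tau|=O_p(1+c)$ uniformly on $[b,b+1/T]$. As $1/G'(z)=\pi(1+z^2)$, the mean value theorem gives
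\[
1/(T\tilde s)\le O_p\big((1+c)^2\big)\,(\psi_b-\psi_{b+1/T}).
\]
Combine this with \eqref{key} and take logarithms.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cmed}]
Take $\psi_b=1\{\beta^*>b\}$.

(a) Let $\eps$ be the larger of $T^{-1/2}$ and the stated supremum. Fix an integer $j$ and put $b=\beta+(j+\rho c)/T$. By \eqref{key}, the event $\{b<\beta^*\le b+1/T\}$ has vanishing probability when the slope is $\beta+j/T$. By contiguity, the same holds under $P_\theta$. Finitely many such intervals cover any given $O(1/T)$ neighborhood of $\beta$.

(b) Work at unit variances and any $\rho\ne0$. The last term of \eqref{id} is a multiple of the score for the variance of $v_t$, with the law of $y$ given $x$ held fixed. The other terms are combinations of derivatives of the likelihood along curves with $\beta=b$. Exact calibration therefore gives $E_R[\psi_bS]=0$. Lemma \ref{lmono} with $\gamma=\eps=0$ shows that $\{b<\beta^*\le b+1/T\}$ is a null event for every $b$. All the laws are equivalent, so $\beta^*$ cannot be real-valued.
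\end{proof}

\begin{proof}[Proof of Theorem \ref{tup}]
\emph{Step 1: validity.} By Lemma \ref{lar}(a), \eqref{safe} fails in $\cG$ with probability at most $C\ell^8\exp(-\ell^{3/2}/C)=o(\eps)$. So $\cG\subset\cC$.

The instruments are predictable, and those of Stages 2 and 3 sum to zero. Thus $|\sum z_t|\le\eps\sqrt n$. In Stage 2, $|f_j|\le\ell^3/(2\sqrt T)$. There are at most $2\ell^8$ blocks, each adding at most $\ell^{-18}$ to $\sum z_t^2$. Stages 1 and 2 therefore contribute at most $\eps^2+2\ell^{-10}$, and the definition of $T_2$ ensures $\sum z_t^2\le1$.

Suppose \eqref{safe} holds. Then $|f_jR_j|\le1/2$ in every block, so $V>0$. In Stage 3, $B_t$ and $a_t$ are nondecreasing. Abel summation gives
\begin{equation}\label{Zb}
|Z_t|\le2ha_t\le B_t/(4\sqrt T).
\end{equation}
Adding the contributions of the three stages,
\begin{equation}\label{Dsum}
D=\frac{D_0}2+B_{T_2}-\frac{Z_{T_2}}q\sum_{T_2<t\le T_2+q}(x_{t-1}-\hat\mu).
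\end{equation}
If $T_2=T_1$, the last term vanishes. Otherwise $|x_{T_2-1}-\hat\mu|\le\sqrt T$, so each summand is at most $2\sqrt T$ in absolute value by \eqref{safe}. In both cases,
\begin{equation}\label{Dlow}
D\ge(D_0+B_{T_2})/2\ge(D_0+V)/2>0 .
\end{equation}
Lemma \ref{liv} proves (a), since $2/\pi+1/3<1$. Lemma \ref{lar}(d) gives the first claim of (b), and with it the case $\kappa=0$.

\medskip\noindent\emph{Step 2: growth in Stage 2.} Let $\liminf c/\ell>0$ and $c\le2\ell^3$, and work on the event $\hat\omega^2\ge T\ell^{-3}$. Extend the recursion for $V_j$ to all $t_j\le T$, ignoring the stopping rule. We claim that, uniformly in $j$,
\begin{equation}\label{kelly}
\log(V_j/V_0)\ge c\,(t_j-2n)/(4T)-o_p(c).
\end{equation}
Put $X_i=x_{t_i}-\hat\mu$ and $R_i'=X_{i+1}-X_i$. By Lemma \ref{lar}, $\max_t|x_t-\hat\mu|=o_p(\sqrt T)$. So with probability tending to one, $f_i=-X_i/(2\hat\omega^2)$, and both $|f_iR_i|$ and $|f_iR_i'|$ are at most $1/2$. Moreover,
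\[
\sum|f_i||R_i-R_i'|=O_p\big(\ell^{11}\sqrt{d/T}\big)=o_p(1),
\]
so we may replace $R_i$ by $R_i'$.

Let $N_i$ be the sum of the $v_t$ over block $i$. We have $\omega^2\sim T/(2c)$ and $k=o(\omega^2)$. Lemma \ref{lar}(a) gives $\|R_i'-N_i\|_4\le Ck\sqrt{c/T}=o(\sqrt k)$. By Doob's inequality, the martingales $\sum_{i<j}(N_i^2-k)$ and $\omega^{-2}\sum_{i<j}\xi_{t_i}^2(N_i^2-k)$ are uniformly $O_p(\sqrt{kT})=o_p(T)$. Also, $E|\xi_t^2-\xi_{t_i}^2|\le C\omega\sqrt k=o(\omega^2)$ within block $i$. With Lemma \ref{lar}(b,c), these facts yield, uniformly in $j$,
\[
\sum_{i<j}R_i'^2=t_j-2n+o_p(T),\qquad\omega^{-2}\sum_{i<j}X_i^2R_i'^2=t_j-2n+o_p(T).
\]
Using $-2X_iR_i'=R_i'^2+X_i^2-X_{i+1}^2$, we obtain
\[
\sum_{i<j}f_iR_i'=\frac{c(t_j-2n)}{2T}+o_p(c),\qquad\frac12\sum_{i<j}(f_iR_i')^2=\frac{c(t_j-2n)}{4T}+o_p(c).
\]
Finally, $\sum|f_iR_i'|^3=O_p(c\sqrt k/\omega)=o_p(c)$. The inequality $\log(1+z)\ge z-z^2/2-|z|^3$ for $|z|\le1/2$ gives \eqref{kelly}.

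By Lemma \ref{lar}(d), $\log(V_0/T)\ge-\ell-O_p(\log c)$. If $0<\kappa<\infty$, then $\hat\omega^2\ge T\ell^{-3}$ with probability tending to one. Stage 2 then ends either with $V\ge T\ell^{-24}$ or with $T_1>T-q-k$. In the second case, \eqref{kelly} gives $\log(V/T)\ge-\ell+c/4-o_p(\ell)$. In view of \eqref{Dlow}, this proves (b).

\medskip\noindent\emph{Step 3: efficiency.} Let $\kappa\in(4,\infty]$. By Lemma \ref{lar}(c), one of two cases holds with probability tending to one.
\begin{itemize}
\item $\hat\omega^2\ge T\ell^{-3}$ and $c\le2\ell^3$. Then \eqref{kelly} gives $V\ge T\ell^{-24}$ and $T_1/T\le4/\kappa+o_p(1)$.
\item $\hat\omega^2<T\ell^{-3}$ and $c\ge\ell^3/4$. Then $T_1=2n$ and $V=V_0$.
\end{itemize}
In both cases,
\begin{equation}\label{start}
T_1/T\le4/\kappa+o_p(1),\qquad\log(T/V)\le o_p(c^{3/8}).
\end{equation}
Put $\bar a=(T-T_1)^{-1/2}$. By Lemma \ref{lrefl} and \eqref{Zb}, uniformly in $t$,
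\[
\sum_{n<i\le t}z_i^2\le\frac{t-T_1}{T-T_1}+o_p(1),\qquad\frac{Z_t^2}q\le\frac{4h^2\bar a^2}q=O_p(\ell^{7/4}c^{-2})=o_p(1).
\]
Since also $\max_t|x_t-\hat\mu|=o_p(\sqrt T)$, it follows that $T_2=T-o_p(T)$.

As long as $a_t<\bar a$, we have $B_t=B_{t-1}(1+b_t)$ with $b_t=\hat\omega\zeta_tg_t/(8h\sqrt T)\ge0$. By Lemma \ref{lar}(b,c), $\max_tb_t=O_p(c\,\ell^{-1/8}/T)=o_p(1)$, so $\log(1+b_t)\ge b_t/2$. Fix a small $r>0$. By Lemma \ref{lrefl}, the sum of $b_t$ over $T_1<t\le T_1+rT$ equals
\[
(r+o_p(1))\,\frac{\sqrt T}{8\ell^{1/8}\hat\omega}\ \ge\ (r+o_p(1))\,\frac{c^{3/8}}8 .
\]
The value $a_t=\bar a$ is reached once $B_{t-1}\ge8h\sqrt T\bar a$, and this level is $O_p(T)$. As $r$ is arbitrary, \eqref{start} shows that it is reached by date $T_1+o_p(T)$. Lemma \ref{lrefl} now gives
\[
B_{T_2}\ge\bar a\hat\omega\,(T-T_1-o_p(T))=\omega\sqrt{T-T_1}\,(1-o_p(1)).
\]
The last term of \eqref{Dsum} is at most $2h\bar a\max_t|x_t-\hat\mu|=o_p(h)=o_p(\omega\sqrt T)$ in absolute value. Part (c) follows from \eqref{start} and Lemma \ref{lar}(c).
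\end{proof}

\begin{proof}[Proof of Theorem \ref{tall}]
(a) The bound $\delta/\tilde s=O_p(1)$ was proved in Theorem \ref{tlow} without using $\rho\ne0$. Let $\psi_b=G(\tau(b))$ as there, and write $\psi=\psi_\beta$. It suffices to show that, for every $\theta$,
\begin{equation}\label{goal}
|E_\theta[\psi S]|\le CT\eps\ell^4\sqrt{1+c}.
\end{equation}
Indeed, Lemma \ref{lmono} then gives $\psi_\beta-\psi_{\beta+\delta}=O_p(\eps\ell^4(1+c))$. Since $\tau$ is tight on $[\beta,\beta+\delta]$, the same bound holds for $\delta/\tilde s$.

\medskip\noindent\emph{Step 1: decomposition of the score.} Write $v_t=\rho u_t+\bar\rho w_t$, where the $u_t$ and $w_t$ are independent standard normals with partial sums $U_t$ and $W_t$. Then $e_t=\bar\rho u_t-\rho w_t$ and $x_t=\sum_{i\le t}m_i+\rho U_t+\bar\rho W_t$. Therefore
\begin{align*}
S={}&\sum_{i<T}m_i(U_T-U_i)+\frac\rho2(U_T^2-T)+\bar\rho\,U_TW_T\\
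&-\bar\rho\sum U_tw_t-\frac\rho{\bar\rho}\sum x_{t-1}w_t+\frac\rho2\Big(T-\sum u_t^2\Big).
\end{align*}
The last term has $L^1$ norm at most $\sqrt T\le T\eps$.

Shifting every $u_t$ by the same constant, and each $w_t$ by a function of $u_t$ and the past, produces a law in $\cA$ with the same $\beta$. We apply Lemma \ref{lscore} to the following shifts of $(u_t,w_t)$:
\[
\lambda(0,U_t/T),\qquad\lambda(0,x_{t-1}/T),\qquad\lambda T^{-1/2}(1,j),\quad j=-1,0,1 .
\]
The first two control $\sum U_tw_t$ and $\sum x_{t-1}w_t$. The others have $A^2-Q=(U_T+jW_T)^2/T-1-j^2$, so they control $U_T^2-T$ and $U_TW_T$. These four terms thus contribute at most $CT\eps\ell^4$ to $E_\theta[\psi S]$. It remains to prove that, for each $i<T$,
\begin{equation}\label{drift}
|E_\theta[\psi\,m_i(U_T-U_i)]|\le C\eps\ell^3\sqrt c .
\end{equation}

\noindent\emph{Step 2: level shifts.} Let $\mathcal H=\sigma(y_1,\dots,y_i,x_0,\dots,x_{i-1})$. Let $P^{a,b}$ have intercept $\alpha+a$ and slope $b$, with the law of each $x_t$ given $y_t$ and the observed past as under $P_\theta$. Put $P^a=P^{a,\beta}$ and
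\[
\Psi(a)=E^a[\psi|\mathcal H]=E_\theta\big[\psi\,e^{a(U_T-U_i)-a^2(T-i)/2}\,\big|\,\mathcal H\big].
\]
Consider a second way of continuing the sample after $\mathcal H$. The predictors $x_i,\dots,x_T$ are i.i.d.\ $\mathbb N(\Lambda,1)$, independent of the errors, and $y$ follows \eqref{model} with intercept $\alpha+a$ and slope $b$. Let $J_\Lambda(a,b)$ be the conditional expectation of $\psi_b$ given $\mathcal H$ under this continuation.

For any event $F\in\mathcal H$, modify $P^{a,b}$ by using the second continuation on $F$. The original and the modified law both lie in $\cA$ and have slope $b$. Hence
\begin{equation}\label{switch}
\big|E^{a,b}[1_F(\psi_b-J_\Lambda(a,b))]\big|\le2\eps .
\end{equation}
Fix $a>0$, and put $J=J_\Lambda(0,\beta)$ and $J'=J_\Lambda(a,\beta-a/\Lambda)$. As $|\Lambda|\to\infty$ with $T$ fixed, $P^{a,\beta-a/\Lambda}\to P^a$ in total variation and $\psi_{\beta-a/\Lambda}\to\psi$ boundedly. Taking the supremum over $F$ in \eqref{switch} gives
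\[
E^0|\Psi(0)-J|\le4\eps,\qquad E^a|\Psi(a)-J'|\le4\eps+o(1).
\]
In the continuations that define $J$ and $J'$, the conditional means of $y_{t+1}$ differ by $(a/\Lambda)(\Lambda-x_t)$. Their total variation distance therefore tends to zero, uniformly in the history. Since $\psi_b$ is nonincreasing in $b$, we get $J'\ge J-o(1)$ as $\Lambda\to+\infty$ and $J'\le J+o(1)$ as $\Lambda\to-\infty$.

Let $\nu$ be the minimum of the measures $P^0$ and $P^a$ on $\mathcal H$. The two limits bound the $\nu$-integrals of the negative and positive parts of $\Psi(a)-\Psi(0)$ by $8\eps$ each. If $a\le(T\ell)^{-1/2}$, the likelihood ratio $e^{aU_i-a^2i/2}$ on $\mathcal H$ is at least $e^{-3}$ unless $U_i<-2\sqrt{T\ell}$. That event has $P_\theta$-probability at most $\eps$. Consequently,
\[
E_\theta|\Psi(a)-\Psi(0)|\le C\eps\qquad\text{for }0\le a\le(T\ell)^{-1/2}.
\]

\noindent\emph{Step 3: differentiation.} Let $g$ be $\mathcal H$-measurable with $|g|\le1$. The function $a\mapsto E_\theta[g(\Psi(a)-\Psi(0))]$ is entire, and it is bounded by $4$ for complex $|a|\le2(T\ell)^{-1/2}$. Lemma \ref{lmark} gives
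\[
|E_\theta[g\,\psi\,(U_T-U_i)]|\le C\eps\ell^{5/2}\sqrt T .
\]
The variable $m_i$ is $\mathcal H$-measurable and Gaussian, with $Em_i^2\le Cc/T$. Truncate it at a large multiple of $\sqrt{c\ell/T}$. The truncated part contributes at most $C\eps\ell^3\sqrt c$ by the last display. The remainder contributes at most $C\eps\sqrt c$, by the Gaussian tail bound and the independence of $m_i$ and $U_T-U_i$. This proves \eqref{drift}, and hence \eqref{goal}.

\medskip
(b) Let $a$ be the scale factor in \eqref{z2}. Then $|\sum z_t|\le\eps\sqrt n+ah\le2\eps\sqrt n$. Every term of $D$ is nonnegative, so $D\ge D_0>0$ almost surely. Lemma \ref{liv} shows that the estimator is $\eps$-normal over $\cA$.

If $c<\ell$, the bound on $\tilde s$ follows from Lemma \ref{lar}(d). If $c\ge\ell$, Lemma \ref{lrefl} and $a^2\le1/T$ show that the stopping rule does not act before date $T-o_p(T)$. The same lemma then gives $D\ge a\hat\omega T(1-o_p(1))$. Since $a\sqrt T\ge\min\{1,\eps c\,\ell^{-1/4}\}(1-o_p(1))$, Lemma \ref{lar}(c) yields
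\[
\tilde s/s_{\rm ols}\le\max\{1,\ell^{1/4}/(\eps c)\}\,(1+o_p(1)).
\]
This implies both remaining claims.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bahadur, R. R. and Savage, L. J. (1956), `The nonexistence of certain statistical procedures in nonparametric problems', \emph{Annals of Mathematical Statistics} \textbf{27}.

Breitung, J. and Demetrescu, M. (2015), `Instrumental variable and variable addition based inference in predictive regressions', \emph{Journal of Econometrics} \textbf{187}.

Campbell, J. Y. and Yogo, M. (2006), `Efficient tests of stock return predictability', \emph{Journal of Financial Economics} \textbf{81}.

Chesher, A. (1984), `Testing for neglected heterogeneity', \emph{Econometrica} \textbf{52}.

Choi, Y., Jacewitz, S. and Park, J. Y. (2016), `A reexamination of stock return predictability', \emph{Journal of Econometrics} \textbf{192}.

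Demetrescu, M., Georgiev, I., Rodrigues, P. M. M. and Taylor, A. M. R. (2023), `Extensions to IVX methods of inference for return predictability', \emph{Journal of Econometrics} \textbf{237}.

Elliott, G., M\"uller, U. K. and Watson, M. W. (2015), `Nearly optimal tests when a nuisance parameter is present under the null hypothesis', \emph{Econometrica} \textbf{83}.

Hosseinkouchack, M. and Demetrescu, M. (2021), `Finite-sample size control of IVX-based tests in predictive regressions', \emph{Econometric Theory} \textbf{37}.

Ibragimov, R., Kim, J. and Skrobotov, A. (2023), `New robust inference for predictive regressions', arXiv:2006.01191.

Ibragimov, R., Kim, J. and Skrobotov, A. (2025), `Robust Cauchy-based methods for predictive regressions', arXiv:2511.09249.

Jansson, M. and Moreira, M. J. (2006), `Optimal inference in regression models with nearly integrated regressors', \emph{Econometrica} \textbf{74}.

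Kelly, J. L. (1956), `A new interpretation of information rate', \emph{Bell System Technical Journal} \textbf{35}.

Khamaru, K., Deshpande, Y., Lattimore, T., Mackey, L. and Wainwright, M. J. (2021), `Near-optimal inference in adaptive linear regression', arXiv:2107.02266.

Kostakis, A., Magdalinos, T. and Stamatogiannis, M. P. (2015), `Robust econometric inference for stock return predictability', \emph{Review of Financial Studies} \textbf{28}.

Lai, T. L. and Siegmund, D. (1983), `Fixed accuracy estimation of an autoregressive parameter', \emph{Annals of Statistics} \textbf{11}.

Liao, X., Li, X. and Fan, Q. (2024), `Robust inference for multiple predictive regressions with an application on bond risk premia', arXiv:2401.01064.

Moon, H. R., Perron, B. and Phillips, P. C. B. (2007), `Incidental trends and the power of panel unit root tests', \emph{Journal of Econometrics} \textbf{141}.

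M\"uller, U. K. and Elliott, G. (2003), `Tests for unit roots and the initial condition', \emph{Econometrica} \textbf{71}.

Phillips, P. C. B. and Magdalinos, T. (2009), `Econometric inference in the vicinity of unity', working paper, Singapore Management University.

Shafer, G. (2021), `Testing by betting: A strategy for statistical and scientific communication', \emph{Journal of the Royal Statistical Society A} \textbf{184}.

So, B. S. and Shin, D. W. (1999), `Cauchy estimators for autoregressive processes with applications to unit root tests and confidence intervals', \emph{Econometric Theory} \textbf{15}.

Stambaugh, R. F. (1999), `Predictive regressions', \emph{Journal of Financial Economics} \textbf{54}.

Toda, H. Y. and Yamamoto, T. (1995), `Statistical inference in vector autoregressions with possibly integrated processes', \emph{Journal of Econometrics} \textbf{66}.

Zinkevich, M. (2003), `Online convex programming and generalized infinitesimal gradient ascent', \emph{Proceedings of the 20th International Conference on Machine Learning}.

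\endgroup
\end{document}
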